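# Charged Lepton Flavor Violating Decays: Closed-Form Solution of the One-Loop RG Equations in the Supersymmetric See-Saw

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve analytically the one-loop renormalization group equations that generate slepton flavor violation in the supersymmetric see-saw model. The solution holds to all orders in an arbitrary complex neutrino Yukawa matrix, with the charged lepton Yukawa couplings neglected in the running. For universal soft terms and a common right-handed neutrino scale the series of logarithms terminates: the slepton mass matrix is exactly quadratic in $Y_\nu^\dagger Y_\nu$ at the see-saw scale, with two flavor-blind coefficients given by explicit integrals. We also solve the equations for arbitrary soft terms and non-degenerate right-handed neutrinos. At leading order in $Y_\nu$ we derive a lower bound on the induced flavor violation that holds for every $A_0$. Finally, we derive the effective SUSY mass entering the usual formula for the decay rates, and show that its standard fit has the wrong behavior at small $m_0$.

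## 1 Introduction

In the minimal supersymmetric model with heavy right-handed neutrinos (MSSMRN), renormalization group (RG) running transmits flavor violation from the neutrino Yukawa couplings to the sleptons [1, 2]. The limit ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$ [3] is therefore a direct test of the model. Analytic studies of this test usually rely on the leading logarithmic (LL) approximation.

That approximation can fail badly [4, 5]. Petcov, Profumo, Takanishi and Yaguna [5] integrated the RG equations numerically for fitted real Yukawa matrices and degenerate right-handed neutrinos. They found rates about ten times the LL value at small $m_0$ and large $M_{1/2}$, and summarized their results in a fit for an effective SUSY mass.

Later analytic work added one order. Chankowski et al. [6] gave the second iteration of the equations. Ibarra and Simonetto [7] computed the ${\cal O}(Y_\nu^4)$ contribution to the $\mu$–$e$ entry, including two-loop terms. Beyond this order the equations are normally integrated numerically [8]. All-order solutions are known when flavor mixing is ignored. They cover one Yukawa coupling [9], the third generation in iterative form [10], and the special boundary conditions of mirage mediation [11].

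The aim of this work is an all-order solution with full flavor mixing, which to our knowledge has not been given before. Its form was suggested by the continuation of wave function factors into superspace [12, 10], but we verify it directly from the RG equations.

Section 2 describes the setting, and Section 3 the equations and the method. Section 4 contains the results and Section 5 the conclusions. Two longer derivations are given in Appendices A and B.

## 2 Phenomenological Setting

### 2.1 SUSY Parameter Space and Neutrino Sector

We use the conventions of Ref. [5]. We write $Y$ and $A$ for the neutrino Yukawa and trilinear matrices, whose rows label the right-handed neutrinos. The soft squared masses of the lepton doublets, the singlets and $H_u$ are $m_L^2$, $m_N^2$ and $m_H^2$. We define

$$t=\frac{1}{16\pi^2}\ln\frac{M_{\rm GUT}}{\mu},\qquad H=Y^\dagger Y,\qquad K=3H+{\rm Tr}\,H . \tag{1}$$

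Unit matrices are implicit, and a prime denotes $d/dt$.

Universal boundary conditions mean that at $t=0$ all scalar masses equal $m_0$, all gaugino masses equal $M_{1/2}$, and each trilinear matrix is $A_0$ times the corresponding Yukawa matrix. The parameters $Y$, $A_0$ and $M_{1/2}$ may be complex.

### 2.2 Lepton Flavor Violation in the MSSMRN

For a common right-handed neutrino scale $M_R$, and with $t$ evaluated there, the LL result is

$$(m_L^2)^{\rm LL}_{ji}=-2t\,(3m_0^2+|A_0|^2)\,H_{ji},\qquad i\ne j . \tag{2}$$

The rates of the lepton flavor violating (LFV) decays are commonly estimated from

$${\rm BR}(l_j\to l_i\gamma)\simeq\frac{\alpha_{\rm em}^3}{G_F^2}\,\frac{|(m_L^2)_{ji}^{\rm LL}|^2}{m_S^8}\tan^2\beta , \tag{3}$$

with the fit of Ref. [5],

$$m_S^8\simeq0.5\,m_0^2M_{1/2}^2\,(m_0^2+0.6M_{1/2}^2)^2 . \tag{4}$$

## 3 Renormalization Group Equations and Method of Solution

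We drop the charged lepton couplings $Y_e$ and $A_e$; Section 4.4 estimates their effect. The one-loop equations [2, 5, 13] are then

$$
\begin{aligned}
Y'&=\tfrac12\varphi Y-3YH,\\
A'&=\tfrac12\varphi A-\psi Y-4YY^\dagger A-5AH,\\
(m_L^2)'&=G-\{H,m_L^2\}-2\,(Y^\dagger m_N^2Y+m_H^2H+A^\dagger A),\\
(m_N^2)'&=-2\{YY^\dagger,m_N^2\}-4\,(Ym_L^2Y^\dagger+m_H^2YY^\dagger+AA^\dagger),\\
(m_H^2)'&=\chi-G .
\end{aligned}\tag{5}
$$

Here $G$ is the flavor-blind gaugino and hypercharge term in the slepton equation. To write the other functions we introduce

$$\Xi=Ym_L^2+m_N^2Y+m_H^2Y \tag{6}$$

and its analogue $\Xi_u$ for the up-type quarks. Then

$$\varphi=\omega-2\,{\rm Tr}H,\qquad \psi=\psi_0+2\,{\rm Tr}\,Y^\dagger A,\qquad \chi=\chi_0-2\,{\rm Tr}(Y^\dagger\Xi+A^\dagger A), \tag{7}$$

where

$$
\begin{aligned}
\omega&=6g_2^2+\tfrac65g_1^2-6\,{\rm Tr}\,Y_u^\dagger Y_u,\\
\psi_0&=6g_2^2M_2+\tfrac65g_1^2M_1+6\,{\rm Tr}\,Y_u^\dagger A_u,\\
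\chi_0&=12g_2^2|M_2|^2+\tfrac{12}5g_1^2|M_1|^2-6\,{\rm Tr}(Y_u^\dagger\Xi_u+A_u^\dagger A_u).
\end{aligned}\tag{8}
$$

Each right-handed neutrino is removed at its mass. By "exact" we always mean exact for this system.

The method rests on three observations.

First, we may regard $\omega,\psi_0,\chi_0$ and $G$ as given functions, equal to their values on the true solution. The system (5) then has a unique solution, so it is enough to exhibit one. This allows any quark Yukawa matrices and any gauge running, including the two-loop gauge running used in Ref. [5].

Second, between thresholds the singular vectors of $Y$ do not run, because the first equation in (5) preserves a diagonal $Y$.

Third, differentiating (6) and using (5) gives

$$\Xi'=\tfrac12\varphi\,\Xi+\chi Y-4YY^\dagger\Xi-5\,\Xi H-2YA^\dagger A-4AA^\dagger Y . \tag{9}$$

Thus $\Xi$ obeys the same homogeneous equation as $A$. The system can be integrated in the order $Y$, $A$, $\Xi$, $m_L^2$.

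## 4 Results

### 4.1 The Left-Handed Slepton Mass Matrix

Take universal boundary conditions and a common threshold $M_R$, as in Ref. [5], but let $Y$ be arbitrary. Define the flavor-blind functions

$$\alpha=A_0-\int_0^t\psi_0,\qquad \sigma=3m_0^2+\int_0^t\chi_0,\qquad \bar m^2=m_0^2+\int_0^tG,$$

$$B=\int_0^t dt_1\,W\alpha,\qquad C=\int_0^t dt_1\,W\,(\sigma+|\alpha|^2),\qquad W=\exp\Big(-\!\int_{t_1}^t\omega\Big). \tag{10}$$

Our first main result is

$$\boxed{\;m_L^2=\bar m^2-2C\,H+4|B|^2\,H\,(3H+{\rm Tr}H),\qquad A=Y(\alpha-2BK).\;} \tag{11}$$

All quantities on the right are evaluated at the same scale $\mu\ge M_R$. Below $M_R$ the off-diagonal entries stop running. Hence the infinite series in the GUT-scale couplings collapses to two terms when it is written in terms of $H(M_R)$. This is also the scale at which the see-saw formula relates $Y$ to the light neutrino masses.

To derive (11), work in the basis where $Y$ is diagonal. All the matrices in (5) start diagonal and remain so. Put

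$$A=Y{\cal A},\qquad m_L^2=\bar m^2-\Delta,\qquad S=m_L^2+m_N^2+m_H^2,$$

and define the linear map ${\cal N}(X)=3HX+{\rm Tr}(HX)$, so that ${\cal N}(1)=K$. Equations (5) and (7) give

$$H'=(\omega-2K)H,\qquad K'=\omega K-2{\cal N}(K), \tag{12}$$

$${\cal A}'=-\psi_0-2{\cal N}({\cal A}),\qquad \Delta'=2H\,(S+|{\cal A}|^2),\qquad S=\sigma-3\Delta-{\rm Tr}\Delta . \tag{13}$$

The last relation holds because the neutrino couplings lower $m_L^2$, $m_N^2$ and $m_H^2$ by $\Delta$, $2\Delta$ and ${\rm Tr}\Delta$, respectively.

From (10) we have $B'=\alpha-\omega B$. Therefore

$$(\alpha-2BK)'=-\psi_0-2\alpha K+4B\,{\cal N}(K)=-\psi_0-2{\cal N}(\alpha-2BK),$$

which establishes the formula for $A$.

Next take $\Delta=2CH-4|B|^2HK$. Then $3\Delta+{\rm Tr}\Delta=2CK-4|B|^2{\cal N}(K)$. Using (12), we find

$$\Delta'=2H\,(C'+\omega C+R),\qquad S+|{\cal A}|^2=\sigma+|\alpha|^2+R,$$

with the same matrix in both expressions,

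$$R=-2CK-4\,{\rm Re}(\alpha^*B)\,K+4|B|^2\big[K^2+{\cal N}(K)\big].$$

Since $C'+\omega C=\sigma+|\alpha|^2$, Eq. (13) is satisfied. The initial conditions hold because $B(0)=C(0)=0$. This proves (11).

The other source of LFV follows in the same way. To first order in $Y_e$,

$$Y_e'=\tfrac12\varphi_eY_e-Y_eH,\qquad A_e'=\tfrac12\varphi_eA_e-\psi_eY_e-A_eH-2Y_eY^\dagger A,$$

with $\varphi_e$ and $\psi_e$ flavor blind. Because $(BH)'=H{\cal A}$, the solution is

$$A_e=Y_e\,(\alpha_e-2BH),\qquad \alpha_e=A_0-\int_0^t\psi_e . \tag{14}$$

It is exactly linear in $H$.

### 4.2 The Coefficients $B$ and $C$

The neutrino couplings enter $B$ and $C$ only through their effect on the quark sector. We now keep only the top coupling in that sector and write $u=y_t^2$.

For $k=\nu,t$ define

$$\alpha_k=A_0-\int_0^t\sum_rc^k_rg_r^2M_r,\qquad \sigma_k=3m_0^2+2\int_0^t\sum_rc_r^kg_r^2|M_r|^2, \tag{15}$$

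where $r$ labels the gauge groups, $c^\nu=(\frac65,6,0)$ and $c^t=(\frac{26}{15},6,\frac{32}3)$. Define also the integral operator

$${\cal J}[X](t)=\int_0^tdt_1\,u(t_1)\,e^{-12\int_{t_1}^tu}\,X(t_1).$$

Appendix B shows that

$$\alpha=\alpha_\nu-6{\cal J}[\tilde\alpha],\qquad \sigma=\sigma_\nu-6{\cal J}\big[\tilde\sigma+|\tilde\alpha|^2\big]+72\,|{\cal J}[\tilde\alpha]|^2, \tag{16}$$

where $\tilde\alpha=\alpha_t-2B\,{\rm Tr}H$ and $\tilde\sigma=\sigma_t-{\rm Tr}\Delta$.

The trace terms describe the feedback of the neutrinos on the top soft terms. Inserting (16) in (10) gives

$$B=B^{(0)}+{\cal K}B,\qquad C=C^{(0)}+{\cal K}C,\qquad {\cal K}X=12\int_0^tdt_1\,W\,{\cal J}[X\,{\rm Tr}H]. \tag{17}$$

Here $B^{(0)}$ is an explicit integral over the running supersymmetric couplings. The term $C^{(0)}$ is explicit once $B$ is known.

Let $\bar u$, $\bar h$ and $\bar W$ be the maxima of $u$, ${\rm Tr}H$ and $W$ on the interval. If $|X(t_1)|\le x\,t_1^m$, then

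$$|{\cal K}X|\le \frac{12\bar u\bar h\bar W\,x\,t^{m+2}}{(m+1)(m+2)} .$$

By induction, for $|X(t_1)|\le x\,t_1$,

$$|{\cal K}^nX|\le x\,t\,\frac{\eta^n}{(2n+1)!},\qquad \eta=12\,\bar u\,\bar h\,\bar W\,t^2 . \tag{18}$$

The series $B=\sum_n{\cal K}^nB^{(0)}$ and $C=\sum_n{\cal K}^nC^{(0)}$ therefore always converge. In numerical estimates we use $M_{\rm GUT}=2\times10^{16}$ GeV and a unified coupling $g^2=1/2$. For $M_R=10^{14}$ GeV, $\bar u\le1/2$ and $\bar h\le1$, the sum of all terms with $n\ge1$ is at most $1.2\times10^{-3}\,x\,t$.

Expanding in $t$ gives

$$
\begin{aligned}
B&=tA_0-\tfrac{18}5g^2t^2(A_0+M_{1/2})+{\cal O}(t^3),\\
C&=t\,(3m_0^2+|A_0|^2)\big(1-\tfrac{18}5g^2t\big)+\tfrac{36}5g^2t^2\big[|M_{1/2}|^2-{\rm Re}(A_0^*M_{1/2})\big]-6y_t^2t^2|A_0|^2+{\cal O}(t^3).
\end{aligned}\tag{19}
$$

We can now compare with earlier results. In terms of the GUT-scale matrices $H_0$ and $K_0$, the $t^2$ term of $m_L^2-\bar m^2$ is

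$$t^2H_0\Big\{-\tfrac{36}5g^2\big[3m_0^2+|A_0|^2+2|M_{1/2}|^2-2{\rm Re}(A_0^*M_{1/2})\big]+(12m_0^2+8|A_0|^2)(3y_t^2+K_0)\Big\}. \tag{20}$$

- The gauge and top terms agree with Eq. (16) of Ref. [6], up to the sign convention for $A_0$. Our $K_0$ term differs from the trace term printed there.
- The $H_0^2$ part reproduces the double logarithm $12(3m_0^2+2|A_0|^2)$ in Eq. (25) of Ref. [7].
- At $A_0=-M_{1/2}$ and $3m_0^2=|M_{1/2}|^2$, with one-loop gauge running, one has $B=-M_{1/2}t$ and $C=|M_{1/2}|^2(2t+\omega t^2)$. Equation (11) is then the matrix form of Eq. (3.4) of Ref. [11] without its anomaly-mediated part.

### 4.3 Non-Degenerate Neutrinos and Non-Universal Soft Terms

After the heaviest neutrino decouples, the soft terms are neither universal nor aligned with the remaining Yukawa matrix. We therefore need the solution for arbitrary initial data. This is our second main result.

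Consider one interval between thresholds. A superscript $0$ denotes values at its start, and all integrals begin there. Work in the basis $Y={\rm diag}(y_a)$ with $y_a\ge0$ and $h_a=y_a^2$. Decoupled neutrinos are represented by zero rows of $Y$ and $A$, which remain zero and do not affect the other fields.

Define the flavor-blind functions

$$f=e^{\int\varphi},\quad s=\int f,\quad \xi=-\int\psi,\quad \lambda=\int f\xi,\quad \zeta=\int\chi,\quad \kappa=\int f\,(\zeta+|\xi|^2), \tag{21}$$

and let $p_a=(1+6s\,h_a^0)^{1/3}$. Then

$$y_a=\frac{f^{1/2}\,y_a^0}{p_a^{3/2}},\qquad A_{ab}=\frac{f^{1/2}\hat A_{ab}}{p_a^2\,p_b^{5/2}},\qquad \Xi_{ab}=\frac{f^{1/2}\,\hat\Xi_{ab}}{p_a^2\,p_b^{5/2}}, \tag{22}$$

where

$$\hat A_{ab}=A^0_{ab}+\delta_{ab}\,y_a^0\,(\xi p_a^3-6h_a^0\lambda), \tag{23}$$

$$
\begin{aligned}
\hat\Xi_{ab}={}&\Xi^0_{ab}+\delta_{ab}\,y_a^0\Big[\zeta p_a^3-6h_a^0\kappa+\frac{36(h_a^0)^2|\lambda|^2}{p_a^3}\Big]\\
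&-\lambda^*A^0_{ab}\Big(\frac{2h_a^0}{p_a^3}+\frac{4h_b^0}{p_b^3}\Big)-\frac{6\lambda\,y_a^0y_b^0\,A^{0*}_{ba}}{p_a^2\,p_b}\\
&-\sum_c\Big[2y_a^0\,I_{ac}\,A^{0*}_{ca}A^0_{cb}+4y_b^0\,J_{bc}\,A^0_{ac}A^{0*}_{bc}\Big].
\end{aligned}\tag{24}
$$

The off-diagonal soft masses follow algebraically:

$$(m_L^2)_{ab}=\frac{y_a\Xi_{ab}-y_b\Xi_{ba}^*}{h_a-h_b},\qquad (m_N^2)_{ab}=\frac{y_a\Xi^*_{ba}-y_b\Xi_{ab}}{h_a-h_b}. \tag{25}$$

The diagonal ones are fixed by

$$
\begin{aligned}
(m_L^2+m_N^2)_{aa}&=\Xi_{aa}/y_a-m_H^2,\\
(2m_L^2-m_N^2)_{aa}&=(2m_L^2-m_N^2)^0_{aa}+2\!\int\! G+4\sum_{c\ne a}\big(|A^0_{ac}|^2L_{ac}-|A^0_{ca}|^2L_{ca}\big),
\end{aligned}\tag{26}
$$

with $m_H^2=(m_H^2)^0+\zeta-\int G$. Writing $D_{ac}=p_a^2+p_ap_c+p_c^2$, the three kernels are

$$I_{ac}=\frac{3s}{p_cD_{ac}},\qquad J_{ac}=\frac{3s\,(p_a+p_c)}{2p_c^2D_{ac}},\qquad L_{ac}=\frac{3s}{2D_{ac}^2}\Big[2p_a+p_c+\frac{p_a+2p_c}{p_ap_c^2}\Big]. \tag{27}$$

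Equal or vanishing $y_a$ are covered by taking limits, since the solution of (5) is continuous in its initial data. Appendix A derives these formulae. It also shows that the functions (21) follow from $\omega,\psi_0,\chi_0$ by quadratures.

The Majorana mass matrix obeys $M'=-2YY^\dagger M-2M(YY^\dagger)^{\sf T}$, so $M_{ab}=M^0_{ab}/(p_ap_b)$. When $\mu$ reaches its largest singular value, one rotates the singlets to their mass basis and removes the heaviest. At most three applications of (22)–(27) then give $m_L^2$ for any heavy spectrum.

At lowest order in $Y$ the rows evolve independently. For universal boundary conditions one then obtains

$$m_L^2=\bar m^2-2\sum_kC(t_k)\,Y_k^\dagger Y_k+{\cal O}(Y^4), \tag{28}$$

where $Y_k$ is the $k$-th row of $Y$ at its own threshold $t_k$.

### 4.4 Lepton Flavor Violating Processes

We return to a common threshold and use the charged lepton mass basis at $M_R$. Equation (11) gives

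$$(m_L^2)_{\mu e}=-2\Big[C-2|B|^2\big({\rm Tr}H+3H_{ee}+3H_{\mu\mu}\big)\Big]H_{\mu e}+12|B|^2H_{\mu\tau}H_{\tau e}. \tag{29}$$

This extends the one-loop $\mu$–$\tau$–$e$ chain of Ref. [7] to all orders, and it locates the zeros of the $\mu$–$e$ mass insertion exactly.

Every departure from the LL flavor pattern is proportional to $|B|^2$, which does not depend on $m_0$. On the line $B=0$, that is $A_0\simeq\frac{18}5g^2tM_{1/2}$, the off-diagonal entries are proportional to $H_{ji}(M_R)$ however large the Yukawa couplings are. For $A_0=0$, Eq. (19) gives $2|B|^2/C\lesssim1.8\,t^2$ at leading order, which is $2\times10^{-3}$ for $M_R=10^{14}$ GeV. Thus the LL flavor pattern remains accurate at $A_0=0$ even where the LL normalization fails.

We can now estimate the effect of the omitted matrix $E=Y_e^\dagger Y_e$. Treat all traces as given functions. Then $m_L^2$ is a series of products of $H$ and $E$, in which a product of $n$ factors is ${\cal O}(t^n)$. For $y_e=y_\mu=0$, a product that begins or ends with $E$ has no $\mu e$ entry. The first contribution is therefore $HEH$, while ${\rm Tr}(HE)$ enters the coefficients at relative order $t^2$.

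The correction to (29) is thus of order

$$y_\tau^2\,t^3\big(|H_{\mu\tau}H_{\tau e}|+H_{\tau\tau}|H_{\mu e}|\big)$$

times a soft mass squared. For the $\tau$ entries the relative correction is ${\cal O}(y_\tau^2t)$. Running below $M_R$ adds terms of the same kinds, with one factor of $t$ replaced by $\ln(M_R/M_{\rm SUSY})/16\pi^2$.

### 4.5 Exact RG Evolution Effects from $M_{1/2}$ and $A_0$

The term $-{\rm Re}(A_0^*M_{1/2})$ in (19) accounts for the enhancement at negative $A_0$ seen in Ref. [5]. For $A_0=0$ and $m_0\ll|M_{1/2}|$, the ratio of the full result to the LL result is approximately

$$1+\tfrac{12}5\,g^2t\,\frac{|M_{1/2}|^2}{m_0^2}.$$

For $m_0=100$ GeV, $M_{1/2}=1$ TeV and $M_R=10^{14}$ GeV this is about 5. The leading enhancement grows as $M_R$ is lowered. Ref. [5] reports the opposite trend for the mass matrix entries, and we do not reproduce it.

Ref. [5] also found the full result to lie always above the LL one. This does not extend to the whole parameter space. Take $A_0=M_{1/2}=0$ and small $Y$. Then (16) gives $\sigma<3m_0^2$, so $C<3m_0^2t$ whenever $\omega\ge0$, and LL evaluated with $H(M_R)$ is an overestimate. If LL is evaluated with $H_0$ instead, Eq. (20) shows that it is an overestimate at sufficiently large $K_0$.

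Equation (2) vanishes at $m_0=A_0=0$. One may ask whether the full result vanishes at some shifted value of $A_0$. Appendix B shows that it does not. Assume one-loop gauge running with $g^2=1/2$, top dominance in the quark sector with $y_t^2\le1/2$, and $M_R\ge10^{11}$ GeV. Then, at lowest order in $Y$,

$$C\ \ge\ 1.8\,t\,m_0^2+t^2\,|M_{1/2}|^2\qquad\text{for every complex }A_0 . \tag{30}$$

The bound applies to each coefficient in (28) whose threshold lies in this range. No choice of universal soft terms with $M_{1/2}\ne0$ can make such a coefficient vanish.

### 4.6 The Effective SUSY Mass $m_S$

In the single mass insertion approximation [2, 6],

$${\rm BR}(l_j\to l_i\gamma)\simeq\frac{\alpha_{\rm em}^3}{G_F^2}\,{\cal F}\,|(m_L^2)_{ji}|^2\tan^2\beta,$$

where ${\cal F}$ is the known loop function of the weak-scale masses. Comparing with (3) and using (11), we obtain

$$m_S^8=\frac1{\cal F}\left|\frac{t\,(3m_0^2+|A_0|^2)\,H_{ji}}{C\,H_{ji}-2|B|^2(HK)_{ji}}\right|^2 . \tag{31}$$

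This expression has no fitted constants. It contains the dependence on $A_0$, $M_R$ and $Y$ that is absent from (4).

Now set $A_0=0$, take $Y$ small, and let $m_0\to0$. The gauginos keep the sleptons massive, so ${\cal F}$ has a finite and generically nonzero limit. By (30), $C$ stays positive. Hence $m_S^8\propto m_0^4$, whereas the fit (4) scales as $m_0^2$.

The fit therefore predicts a rate that vanishes as $m_0^2$, while the true rate tends to a nonzero constant. This explains why it was found in Ref. [5] to overshoot $m_S$ at small $m_0$ and large $M_{1/2}$. The mismatch grows without bound as $m_0\to0$.

## 5 Conclusions

We have integrated the one-loop neutrino-sector RG equations of the MSSMRN with full flavor mixing. For universal soft terms and a common threshold the result is the quadratic formula (11). For arbitrary soft terms and heavy spectra it is given by (22)–(27). In both cases only flavor-blind integrals remain.

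The solution contains the LL formula and the one-loop second-order terms as the start of its expansion. It identifies the single quantity, $B$, that controls departures from the LL flavor pattern. It also yields the $A_0$-independent bound (30), and the expression (31) for $m_S$ in place of a fit.

Two-loop Yukawa terms and finite threshold corrections are not included. They carry one logarithm fewer per loop, and they matter where the one-loop amplitude cancels, as the single logarithm of Ref. [7] illustrates. The $\tau$ Yukawa coupling has been treated only through the order estimates of Section 4.4.

## Appendix A: Derivation of the General Solution

The function $h_a=fh_a^0/p_a^3$ solves $h_a'=\varphi h_a-6h_a^2$, and $p_a'/p_a=2h_a$. The prefactor of $\hat A_{ab}$ and $\hat\Xi_{ab}$ in (22) thus has logarithmic derivative $\frac12\varphi-4h_a-5h_b$. It removes the homogeneous terms from the equations for $A$ and $\Xi$.

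The equation for $A$ becomes $\hat A_{ab}'=-\psi\,y_a^0p_a^3\,\delta_{ab}$, which is solved by (23). We use $s$ as the variable, with $ds=f\,dt$, and write

$$\hat A_{ab}=A^0_{ab}+\delta_{ab}\,y_a^0\,p_a^3\,e_a,\qquad e_a=\xi-\frac{6h_a^0\lambda}{p_a^3}=p_a^3\,\frac{d}{ds}\frac{\lambda}{p_a^3}.$$

Equation (9) becomes

$$\frac{d\hat\Xi_{ab}}{ds}=\delta_{ab}\,y_a^0p_a^3\,\frac{d\zeta}{ds}-\sum_c\Big[\frac{2y_a^0\,\hat A_{ca}^*\hat A_{cb}}{p_a^2p_c^4}+\frac{4y_b^0\,\hat A_{ac}\hat A^*_{bc}}{p_b\,p_c^5}\Big].$$

We sort the right-hand side by powers of $A^0$.

**Terms without $A^0$.** These are $\delta_{ab}\,y_a^0\,(p_a^3\,d\zeta/ds-6h_a^0|e_a|^2)$. Since $d\kappa/ds=\zeta+|\xi|^2$, this is the derivative of the $\delta_{ab}$ term in (24).

**Terms linear in $A^0$.** These are

$$-A^0_{ab}\Big(\frac{2h_a^0e_a^*}{p_a^3}+\frac{4h_b^0e_b^*}{p_b^3}\Big)-y_a^0y_b^0\,A^{0*}_{ba}\,\frac{4e_a+2e_b}{p_a^2p_b}.$$

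They integrate to the second line of (24), because

$$\frac{d}{ds}\frac{\lambda}{p_a^2p_b}=\frac{2e_a+e_b}{3p_a^2p_b}.$$

**Terms quadratic in $A^0$.** These require $I_{ac}=\int ds\,p_a^{-2}p_c^{-4}$ and $J_{ac}=\int ds\,p_a^{-1}p_c^{-5}$. We shall also need $L_{ac}=\int ds\,p_a^{-4}p_c^{-5}$. Put $r=p_a/p_c$ and $\delta=h_a^0-h_c^0$. Then

$$\frac{dr}{ds}=\frac{2\delta}{p_a^2p_c^4},\qquad \frac1{p_c^3}=\frac{h_a^0-h_c^0r^3}{\delta},$$

and so

$$I_{ac}=\frac{r-1}{2\delta},\qquad J_{ac}=\frac{r^2-1}{4\delta},\qquad L_{ac}=\frac{2h_a^0(1-1/r)-h_c^0(r^2-1)}{4\delta^2}.$$

Substituting $h_a^0=(p_a^3-1)/6s$ gives (27).

For $a\ne b$, the definition (6) reads

$$\Xi_{ab}=y_a(m_L^2)_{ab}+y_b(m_N^2)_{ab},\qquad \Xi_{ba}^*=y_b(m_L^2)_{ab}+y_a(m_N^2)_{ab}.$$

Solving these two equations gives (25). The first line of (26) is the diagonal part of (6). The second follows by integrating

$$(2m_L^2-m_N^2)'_{aa}=2G+4\sum_c\big(|A_{ac}|^2-|A_{ca}|^2\big),$$

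which is a direct consequence of (5).

It remains to determine the functions (21). Let $P=p_1p_2p_3$, so that $P'/P=2\,{\rm Tr}H$. The first relation in (7) gives $fP=e^{\int\omega}$. Hence $s$ is fixed by

$$\int_0^sP\,ds=\int dt\;e^{\int\omega}.$$

Next, (22) and (23) give ${\rm Tr}\,Y^\dagger A=\big[\sum_a(s\,y_a^0A_{aa}^0+h_a^0\lambda)/p_a^3\big]'$. The second relation in (7) then becomes

$$\frac{d(P\lambda)}{ds}=-P\Big[\int\psi_0+2s\sum_a\frac{y_a^0A^0_{aa}}{p_a^3}\Big].$$

Finally, the terms of ${\rm Tr}\,Y^\dagger\Xi$ that contain $\zeta$ or $\kappa$ sum to

$$\Big(\kappa\sum_a\frac{h_a^0}{p_a^3}\Big)'-|\xi|^2\,{\rm Tr}H .$$

The third relation in (7) therefore expresses $\zeta+\kappa\,d\ln P/ds$, and hence $d(P\kappa)/ds$, through functions that are already determined.

## Appendix B: The Top Sector and the Lower Bound

Let ${\cal A}_t=A_t/y_t$, and let $S_t$ be the sum of the two stop soft squared masses and $m_H^2$. Their one-loop equations are

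$${\cal A}_t'=\alpha_t'-12u{\cal A}_t-2\,{\rm Tr}(H{\cal A}),\qquad S_t'=\sigma_t'-12u\,(S_t+|{\cal A}_t|^2)-({\rm Tr}\Delta)' .$$

Put $U=\int u{\cal A}_t$ and $V=\int u\,(S_t+|{\cal A}_t|^2)$. Then $\alpha=\alpha_\nu-6U$ and $\sigma=\sigma_\nu-6V$. Using $(BH)'=H{\cal A}$, we have ${\cal A}_t=\tilde\alpha-12U$ and $S_t=\tilde\sigma-12V$. It follows that

$$U'=u\,(\tilde\alpha-12U),\qquad (V+12|U|^2)'=u\,\big[\tilde\sigma+|\tilde\alpha|^2-12\,(V+12|U|^2)\big].$$

Both equations are solved by ${\cal J}$, which proves (16).

To prove (30), set ${\rm Tr}H=0$ and define

$$\rho=12{\cal J}[1]=1-e^{-12\int_0^tu},\qquad \langle X\rangle=\frac{{\cal J}[X]}{{\cal J}[1]}.$$

Let $a=\langle\alpha_t\rangle$, $d=\alpha_\nu(t)-a$ and $v=\langle|\alpha_t-a|^2\rangle$. Equation (16) gives

$$\sigma+|\alpha|^2=\sigma_\nu-\frac\rho2\big(\langle\sigma_t\rangle+v\big)+q|a|^2+(2-\rho)\,{\rm Re}(a^*d)+|d|^2,$$

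where

$$q=\tfrac14+\tfrac34(1-\rho)^2\ \ge\ \tfrac{\sqrt3}2\,(1-\rho).$$

The parameter $A_0$ appears only in $a$. The minimum over $a$ of the last three terms is $-\rho(1-\rho)|d|^2/2q$. Therefore

$$\sigma+|\alpha|^2\ \ge\ \sigma_\nu-\frac\rho2\Big[\langle\sigma_t\rangle+\frac2{\sqrt3}\big\langle|\alpha_t-\alpha_\nu(t)|^2\big\rangle\Big]. \tag{32}$$

For one-loop gauge running with $g^2=1/2$, put $z_r=(1+b_rt)^{-1}$ with $b=(\frac{33}5,1,-3)$. Then $\alpha_k=A_0-a_kM_{1/2}$ and $\sigma_k=3m_0^2+w_k|M_{1/2}|^2$, where

$$a_k=\sum_r\frac{c_r^k}{2b_r}(1-z_r),\qquad w_k=\sum_r\frac{c_r^k}{2b_r}(1-z_r^2).$$

The condition $M_R\ge10^{11}$ GeV implies $t\le0.078$. On this interval $a_\nu$ and $w_\nu$ are concave, while $a_t$ and $w_t$ are convex. Their values at the endpoint, together with $a_\nu'(0)=3.6$, give

$$3.1\,t\le a_\nu\le3.6\,t,\qquad w_\nu\ge6\,t,\qquad 0\le a_t\le10.4\,t,\qquad w_t\le22.4\,t .$$

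The weight that defines $\langle\cdot\rangle$ has logarithmic derivative $\sum_rc_r^tg_r^2\le10.4$. Comparison with an exponential weight gives

$$\langle t_1\rangle\le t\,\Big(\frac12+\frac{10.4\,t}{12}\Big)\le0.57\,t .$$

The bracket in (32) is therefore at most

$$3m_0^2+\Big[22.4\times0.57\,t+\tfrac2{\sqrt3}(7.3\,t)^2\Big]|M_{1/2}|^2\ \le\ 3m_0^2+17.6\,t\,|M_{1/2}|^2 .$$

Since $u\le1/2$, we have $\rho\le1-e^{-0.468}<3/8$. Hence

$$\sigma+|\alpha|^2\ \ge\ \tfrac{39}{16}\,m_0^2+2.7\,t\,|M_{1/2}|^2 .$$

Finally, $\omega\le3.6$ gives $W\ge3/4$. Integrating in (10) yields (30).
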